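\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\W{\mathcal{W}_{p,1}}
\newcommand\Surf{\Sigma_{p,4}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Polyhedral Surfaces from Nested Absolute Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
  We give a short, self-contained proof of a theorem of R\"orig and Ziegler (2009): The wedge product of a $p$-gon and
  an interval can be realized so that the equivelar surface $\Surf$ in its $2$-skeleton is preserved by a projection
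  to~$\R^4$ and embedded by a projection to~$\R^3$. The embedding is read off from a recursion, which describes the
  surface in $\R^3$ by one equation with $p$ nested absolute values. A single weighted sum of inequalities then places
  the surface on the lower hull of a $4$-polytope.

  The same computation realizes the prism over the surface, and hence the dual surface. For a suitable polygon the
  deformation parameter can be fixed at $\frac1{16}$, independently of~$p$.
\end{abstract}
\maketitle

\section{Introduction}

This note is about a family of polyhedral surfaces whose genus grows faster than their number of faces. The surface
$\Surf$ is made of $2^p$ convex $p$-gons, four at each vertex, and has genus $1+(p-4)2^{p-3}$. McMullen, Schulz, and
Wills~\cite{MSW} realized it in $\R^3$ by an induction that doubles the surface by a reflection in each step; see also
Arseneva et al.~\cite[Sect.~3.4]{Arseneva}. The dual surfaces were later found in neighborly cubical $4$-polytopes, by
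Joswig and R\"orig~\cite{JR} and Ziegler~\cite{Zgenus}.

R\"orig and Ziegler~\cite{RZ} identified $\Surf$ as a subcomplex of a simple $(p+2)$-polytope, the ``wedge
product''~$\W$. Their main result \cite[Thm.~4.5]{RZ} says that for a suitable realization of $\W$ the surface projects
into the boundary of a $4$-polytope, and from there injectively to~$\R^3$. Their proof uses a deformation with two
parameters, one small and one large. It invokes Ziegler's Projection Lemma~\cite{Zpolygons} (see also Sanyal and
Ziegler~\cite{SZ}), which characterizes preserved faces by positively spanning sets of truncated facet normals. A second
perturbation argument verifies this condition. An analysis of normal cones then shows that the surface lies on the lower
hull, from which the embedding in $\R^3$ is deduced.

Here we start in $\R^3$. If the $p$-gon is given by affine inequalities $\ell_i(x)\ge0$ and $\eps>0$ is small, then our
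surface is the set of all $(x,t)\in\R^2\times\R$ with
\begin{equation}\label{eq:nested}
  \Bigg|\cdots\bigg|\Big|\,|t|-\ell_0(x)\Big|-\eps\ell_1(x)\bigg|-\cdots-\eps^{p-2}\ell_{p-2}(x)\Bigg|
  \ =\ \eps^{p-1}\ell_{p-1}(x).
\end{equation}
Introduce a variable for the argument of each absolute value, and relax the resulting equations to inequalities. This
gives a realization of~$\W$. On the surface all variables are functions of $(x,t)$, so the projection to $\R^3$ is
injective there. As the fourth coordinate we take a weighted sum of the new variables, and for each $p$-gon we write
down a supporting hyperplane. Thus the Projection Lemma, positive spanning, the second perturbation and the normal cones
are not needed. The one auxiliary fact that remains is the stability of simple polytopes, which is also used
in~\cite{RZ} and whose proof we include.

The ingredients have precedents. The plan to deform and project, and the coupling of consecutive variables with
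geometrically scaled right-hand sides, are taken from~\cite{RZ}. For fixed $x$ inside the polygon and small $\eps$ our
inequalities describe a variant of the Klee--Minty cube~\cite{KM}. G\"artner, Helbling, Ota, and Takahashi~\cite{GHOT}
showed, by computing its edge directions, that one coordinate and a geometrically weighted sum of the others give a
shadow of that cube with all vertices visible; our fourth coordinate is of this kind. Similar sums of iterated tent maps
occur in Yarotsky~\cite{Yarotsky}. Relaxing repeated folds to linear inequalities is a device of Ben-Tal and
Nemirovski~\cite{BN}, developed by Kaibel and Pashkovich~\cite{KP}. That iterated piecewise linear maps can have
sublevel sets with exponentially large Betti numbers is known for neural networks; see Ergen and Grillo~\cite{EG}.

The proof of the theorem consists of Sections~\ref{sec:wedge} and~\ref{sec:projection}. The last two subsections are
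supplements. They recover the realization of the dual surfaces \cite[Thm.~4.6]{RZ} and provide a value of $\eps$ that
works for all~$p$.

\section{The wedge product and its deformation}\label{sec:wedge}

This section recalls the polytope and the surface, and then sets up the realization to be projected. Throughout,
$p\ge3$ and $[p]=\{0,\dots,p-1\}$. We fix a convex $p$-gon
\[
  C_p\ =\ \{x\in\R^2 \mid \ell_i(x)\ge0 \text{ for } i\in[p]\},\qquad \ell_i(x)=1-a_ix .
\]

\subsection{The polytope $\W$ and the surface $\Surf$}

The following is the case of an interval in \cite[Defs.~2.8 and~3.3]{RZ}.

\begin{definition}[wedge product and surface]\label{def:wedge}
  The \emph{wedge product} of $C_p$ and an interval is the polytope
  \[
    \W\ =\ \{(x,y)\in\R^2\times\R^p \mid\ |y_i|\le\ell_i(x) \text{ for } i\in[p]\}.
  \]
  The $i$-th condition stands for two inequalities $\pm y_i\le\ell_i(x)$, which we label $(i,\pm1)$. For
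  $\sigma\in\{\pm1\}^p$ let $F_\sigma$ be the face on which all the inequalities $(i,\sigma_i)$ are tight. The complex
  $\Surf$ consists of the $F_\sigma$ and their faces.
\end{definition}

The face $F_\sigma$ is the graph of $x\mapsto(\sigma_i\ell_i(x))_i$ over $C_p$, so it is a $p$-gon. Two graphs
$F_\sigma$ and $F_\tau$ meet above $x$ exactly if $\ell_i(x)=0$ whenever $\sigma_i\ne\tau_i$. Hence each edge lies in
two of the $p$-gons, and each vertex lies in a cycle of four: $\Surf$ is a closed surface of type $\{p,4\}$.

\subsection{A deformed realization}

Two polytopes whose inequalities carry the same labels \emph{have the same type} if there is an isomorphism of their
face lattices that, for every set of labels, matches the two faces on which these inequalities are tight. The next lemma
is standard (compare \cite[Sect.~2.5]{Zlectures}).

\begin{lemma}[Stability of simple polytopes]\label{lem:stable}
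  Let $P=\{z\in\R^n\mid Az\le b\}$ be non-empty and bounded, with at most $n$ inequalities tight at each point. If
  $(A',b')$ is close enough to $(A,b)$, then $P'=\{z\mid A'z\le b'\}$ is a polytope of the same type.
\end{lemma}

\begin{proof}
  Call a set of inequalities \emph{attained} if they are tight at a common point of the polyhedron. A vertex of $P$
  solves a non-singular system of $n$ tight inequalities and satisfies the others strictly. This persists under
  perturbation, so all sets attained in $P$ are attained in~$P'$.

  Conversely, let $(A_k,b_k)\to(A,b)$ and $A_kz_k\le b_k$. The $z_k$ are bounded, since otherwise a subsequence of
  $z_k/\|z_k\|$ would tend to some $u\ne0$ with $Au\le0$. Inequalities that are tight at all $z_k$ are tight at an
  accumulation point, which lies in~$P$. So for $(A',b')$ close to $(A,b)$ the polyhedron $P'$ is bounded and has the
  same attained sets as~$P$. The maximal attained sets list the tight inequalities at the vertices, and these
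  incidences determine the type.
\end{proof}

For $\eps>0$ let $P_\eps\subset\R^2\times\R^p$ be defined by
\begin{equation}\label{eq:deformed}
  |y_i|\ \le\ \eps^i\ell_i(x)+y_{i+1}\qquad(i\in[p]),\qquad\text{where } y_p=0 .
\end{equation}

\begin{proposition}[Deformed wedge product]\label{prop:type}
  For all sufficiently small $\eps>0$, the set $P_\eps$ is a polytope of the same type as~$\W$.
\end{proposition}

\begin{proof}
  The substitution $y_i=\eps^iw_i$ turns \eqref{eq:deformed} into
  \begin{equation}\label{eq:scaled}
    |w_i|\ \le\ \ell_i(x)+\eps w_{i+1}\qquad(i\in[p]),
  \end{equation}
  which for $\eps=0$ describes $\W$. At a point of $\W$ both inequalities $(i,\pm1)$ are tight only if $x$ lies on the
  $i$-th edge of $C_p$. This happens for at most two indices. So at most $p+2$ inequalities are tight, and
  Lemma~\ref{lem:stable} applies.
\end{proof}

We fix such an $\eps$, and from now on write $F_\sigma$ and $\Surf$ for the corresponding faces and subcomplex
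of~$P_\eps$.

\section{Realizations in $\R^3$ and $\R^4$}

We first project the surface, then treat its prism and its dual, and finally make the parameter explicit.

\subsection{Projecting the surface}\label{sec:projection}

\begin{definition}[preserved faces, lower hull]
  A face $F$ of a polytope $P$ is \emph{preserved} by a projection $\pi$ if $\pi(F)$ is a face of $\pi(P)$ that is
  combinatorially equivalent to $F$ and has preimage $F$ in~$P$. For a polytope in $\R\times\R^3$, with coordinates
  $(h,u)$, the \emph{lower hull} is the complex generated by the faces that are defined by valid inequalities
  $h\ge g(u)$ with $g$ affine.
\end{definition}

\begin{theorem}[{R\"orig and Ziegler \cite[Thm.~4.5]{RZ}}]\label{thm:main}
  For every $p\ge3$ there is a realization of $\W$ in $\R^{2+p}$ with the following properties.
  \begin{enumerate}
  \item[\rm(i)] The projection $\pi_3$ to the last three coordinates embeds $\Surf$ as a polyhedral surface in~$\R^3$.
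  \item[\rm(ii)] The projection $\pi_4$ to the last four coordinates preserves all faces of $\Surf$, and maps the
    surface isomorphically to a subcomplex of the lower hull of a $4$-polytope.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Put $h=\sum_{i=1}^{p}2^{-i}y_i$. We take the polytope $P_\eps$, written in the linear coordinates
  $(y_2,\dots,y_{p-1},h,x,y_0)$. Thus $\pi_3=(x,y_0)$ and $\pi_4=(h,x,y_0)$.

  (i) On each $F_\sigma$ all the conditions \eqref{eq:deformed} hold with equality, that is,
  \begin{equation}\label{eq:fold}
    y_{i+1}\ =\ |y_i|-\eps^i\ell_i(x)\qquad(i\in[p]).
  \end{equation}
  This recursion does not involve $\sigma$, so a point of the surface is determined by $(x,y_0)$. Hence the linear map
  $\pi_3$ is injective on the whole surface, and so is~$\pi_4$.

  (ii) Fix $\sigma$. The slacks $s_i=\eps^i\ell_i(x)+y_{i+1}-\sigma_iy_i$ are non-negative on $P_\eps$, and their
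  common zero set in $P_\eps$ is~$F_\sigma$. Define weights by
  \[
    \lambda_{p-1}=2^{-p},\qquad \lambda_{i-1}=2^{-i}+\sigma_i\lambda_i\quad(i=p-1,\dots,1).
  \]
  Downward induction gives $0<\lambda_i<2^{-i}$. In $\sum_i\lambda_is_i$ the coefficient of $y_i$ is
  $\lambda_{i-1}-\sigma_i\lambda_i=2^{-i}$ for $0<i<p$, and that of $y_p$ is $2^{-p}$. Therefore
  \begin{equation}\label{eq:sum}
    \sum_{i\in[p]}\lambda_is_i\ =\ h-g_\sigma(x,y_0),\qquad\text{where}\quad
    g_\sigma(x,y_0)=\lambda_0\sigma_0y_0-\sum_{i\in[p]}\lambda_i\eps^i\ell_i(x).
  \end{equation}
  So $h\ge g_\sigma(x,y_0)$ is valid on $P_\eps$, with equality exactly on $F_\sigma$. This inequality involves only
  the last four coordinates. It shows that $\pi_4(F_\sigma)$ is a face in the lower hull of the $4$-polytope
  $\pi_4(P_\eps)$, with preimage $F_\sigma$. By (i) the map $F_\sigma\to\pi_4(F_\sigma)$ is an affine isomorphism, so
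  $F_\sigma$ and all its faces are preserved.
\end{proof}

\begin{corollary}[Equation of the surface]
  The surface $\pi_3(\Surf)$ is the set of all solutions $(x,t)\in\R^3$ of~\eqref{eq:nested}.
\end{corollary}

\begin{proof}
  Equation \eqref{eq:nested} says that the recursion \eqref{eq:fold}, started at $y_0=t$, ends with $y_p=0$. This
  holds on the surface. Conversely, if it holds, then $(x,y)$ lies in $F_\sigma$ for any signs with
  $\sigma_iy_i=|y_i|$.
\end{proof}

\begin{remark}
  The argument applies to any simple $d$-polytope with $p$ facets in place of $C_p$; in
  Proposition~\ref{prop:type} the count $p+2$ becomes $p+d$. The union of the $F_\sigma$ is then the real moment-angle
  manifold of that polytope (see Buchstaber and Panov~\cite{BP}). It is realized on the lower hull of a
  $(d+2)$-polytope, and as the hypersurface \eqref{eq:nested} in~$\R^{d+1}$.
\end{remark}

\subsection{The prism and the dual surface}

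R\"orig and Ziegler obtain the dual surface $\Surf^*$ by projecting the prism $\Surf\times I$ and passing to the dual
$4$-polytope. In our coordinates the prism arises by letting $y_p$ vary.

\begin{theorem}[{R\"orig and Ziegler \cite[Thm.~4.6]{RZ}}]
  Let $I=[-1,1]$. There is a realization of $\W\times I$ for which $\pi_3$ embeds $\Surf\times I$ and $\pi_4$
  preserves all its faces. The dual of the projected $4$-polytope $Q$ has $\Surf^*$ as a subcomplex, so a Schlegel
  diagram realizes $\Surf^*$ in~$\R^3$.
\end{theorem}

\begin{proof}
  In \eqref{eq:deformed} replace $y_p=0$ by $|y_p|\le\eps^p$. The substitution $y_i=\eps^iw_i$ and
  Lemma~\ref{lem:stable} show that for small $\eps$ this is a realization of $\W\times I$. Neither \eqref{eq:fold} nor
  \eqref{eq:sum} used $y_p=0$. So the proof of Theorem~\ref{thm:main}, in the coordinates $(y_2,\dots,y_p,h,x,y_0)$,
  gives the first claim.

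  For a non-empty face $G$ of $\Surf$ let $\widehat G$ be the face of $Q$ that corresponds to $G\times I$. The facets
  and ridges around an edge of a $4$-polytope form a single cycle. For a vertex $v$ of $\Surf$, the four $p$-gons and
  four edges at $v$ already provide a cycle around the edge $\widehat v$, so no other facet or ridge contains
  $\widehat v$. Hence any proper face of $Q$ that contains some $\widehat G$ is again of this form. The faces dual to
  the $\widehat G$ therefore form a subcomplex of the dual polytope, and their poset is opposite to that of~$\Surf$.
\end{proof}

\subsection{An explicit parameter}

The size of $\eps$ matters for Theorem~\ref{thm:main} only through Proposition~\ref{prop:type}. For a polygon derived
from the parabola it need not depend on~$p$.

\begin{proposition}
  Let $a_i=(i,i^2)-\frac1p\sum_{k\in[p]}(k,k^2)$. Then $P_\eps$ has the same type as $\W$ whenever
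  $0<\eps\le\frac1{16}$.
\end{proposition}

\begin{proof}
  The $a_i$ are the vertices of a convex polygon with the origin in its interior, so $C_p$ is a $p$-gon. We check the
  hypotheses of Lemma~\ref{lem:stable} for the system \eqref{eq:scaled} and each $\eps\in[0,\frac1{16}]$. Then its
  type is locally constant, and hence constant, on this interval.

  The origin is a solution. For any solution $(x,w)$ put $r_i=\ell_i(x)+\eps w_{i+1}\ge|w_i|$. From
  $\sum_i\ell_i(x)=p$ we get $\sum_ir_i\le p+\eps\sum_ir_i$. This bounds the $r_i$, hence the $w_i$ and the
  $\ell_i(x)$, and hence~$x$.

  Suppose that more than $p+2$ inequalities are tight at $(x,w)$. Then $r_j=r_m=r_n=0$ for three distinct indices. We
  have $\ell_i(x)=f(i)$ for a non-zero polynomial $f$ of degree at most two, which we write as
  \[
    f(t)\ =\ c_j(t-m)(t-n)+c_m(t-j)(t-n)+c_n(t-j)(t-m).
  \]
  We may assume $|c_j|\ge|c_m|,|c_n|$, so that $f(j)\ne0$. For $t=j+k$ with an integer $k\ge1$ we have
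  $|t-m|\le(k+1)|j-m|$ and $|t-n|\le(k+1)|j-n|$, and $|t-j|$ is below both bounds. Thus
  $|f(j+k)|\le3(k+1)^2|f(j)|\le3\cdot4^k|f(j)|$. Now $r_j=0$ and repeated use of $|w_i|\le|f(i)|+\eps|w_{i+1}|$ yield
  \[
    |f(j)|\ =\ \eps|w_{j+1}|\ \le\ \sum_{k=1}^{p-1-j}\eps^k|f(j+k)|
    \ \le\ 3|f(j)|\sum_{k=1}^{p-1-j}4^{-k}\ <\ |f(j)|,
  \]
  a contradiction.
\end{proof}

\end{document}
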